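# A Complete Quantitative Axiomatisation of Behavioural Distance for Arbitrary Branching, With or Without Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behavioural distances of recursive processes have so far been axiomatised one kind of system at a time, mostly under a discount factor. We give a single sound and complete calculus for finite-state processes. It is parametric in a quantitative equational theory of branching and allows every discount factor, including 1. It covers every isometry-preserving lifting of a finitary set functor, $\mu$-expressions, and star expressions such as those of ProbGKAT. Its only new ingredient is a coinduction rule with one premise. We determine exactly what is provable without this rule, and show that the established method is incomplete for undiscounted ProbGKAT even when every true equation is granted. We also show that, once recursive procedures are allowed, no effective calculus can even approximate the undiscounted distance.

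## 1 Introduction

A behavioural distance measures how differently two states of a transition system behave. The coalgebraic framework of Baldan, Bonchi, Kerstan and König [3] defines such distances uniformly, as least fixpoints of maps on pseudometrics. Quantitative equational logic [2] supplies a language for reasoning about them, with judgements $e\equiv_\varepsilon f$ stating that $e$ and $f$ are at distance at most $\varepsilon$.

Completeness theorems for recursive processes are much less uniform. They are known for Markov chains [4], regular expressions [1] and Milner's charts [5], each with its own proof. Różowski [1] asks for an extension to polynomial functors, to process algebras parametrised by a theory of branching [6], and to ProbGKAT [7]. Bacci, Bacci, Larsen and Mardare [4] raise the corresponding question for weighted and Segala systems.

The existing proofs approximate the distance from above and pass to the limit. This computes a greatest fixpoint, so it works only when the relevant fixpoint is unique. To see the difficulty, consider the program

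$$e_p \;=\; \textbf{while true do }\big(\textbf{if } b \textbf{ then } a \textbf{ else } (a \text{ with probability } p,\ \text{otherwise abort})\big).$$

Without discounting, the distance $x$ between $e_{1/2}$ and $e_{1/4}$ satisfies
$$x=\max\{x,\ (1+x)/4\}.$$
The least solution is $1/3$, but approximation from above never leaves $1$. Identifying equivalent states, which is the remedy for Markov chains [4], does not help.

We add the following rule, where $\lambda\in\left]0,1\right]$ is the discount factor and $A$ is the set of actions:

$$\frac{\Gamma\cup\{a.e\equiv_{\lambda\varepsilon}a.f \mid a\in A\}\ \vdash\ e\equiv_\varepsilon f}{\Gamma\ \vdash\ e\equiv_\varepsilon f}\quad(\mathsf{Coind})$$

While proving a bound, one may assume that it already holds after an action. This is a quantitative form of the rule of Brandt and Henglein [8], and of Löb's rule for guarded recursion [9]. Our main result is that, for finite-state processes,
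$$\vdash e\equiv_\varepsilon f\iff d(e,f)\le\varepsilon .$$
The only assumption on branching is that its lifting preserves isometries, as is standard in [3]. We need no continuity, convexity, contraction or uniqueness of fixpoints. We never solve a system of equations inside the syntax, so the result also applies to languages that cannot express every finite system.

The paper is organised as follows.

- Section 2 recalls quantitative theories and shows that they capture all the liftings mentioned above.
- Section 3 defines process languages and their distances.
- Section 4 presents the calculus and proves soundness.
- Section 5 proves completeness, and shows what fails without the rule or without finitely many states.
- Section 6 discusses related work and open questions.

## 2 Preliminaries

**Pseudometric spaces.** All pseudometrics take values in $[0,1]$. Those on a fixed set form a complete lattice under the pointwise order. Suprema, and infima of chains, are computed pointwise. A map is *nonexpansive* if it does not increase distances, and an *isometry* if it preserves them.

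**Quantitative equational theories.** Fix a signature $\Sigma$ of finitary operations and write $TY$ for the set of terms over $Y$. A *theory* $\mathcal U$ is a set of inferences
$$\{s_1\equiv_{\varepsilon_1}t_1,\dots,s_n\equiv_{\varepsilon_n}t_n\}\vdash s\equiv_\varepsilon t .$$
A pseudometric $\delta$ *satisfies* $x\equiv_\varepsilon y$ if $\delta(x,y)\le\varepsilon$. A pseudometric on a $\Sigma$-algebra is a *model* of $\mathcal U$ if it satisfies every instance of every inference, and being at distance zero is a congruence.

We depart from [1, 2] in two ways. Indices are real numbers in $[0,1]$. Nonexpansiveness of an operation is an axiom that $\mathcal U$ may include, and is not built in.

Models are closed under pointwise suprema and under pullback along $\Sigma$-homomorphisms, because all the defining conditions are Horn conditions.

**Lifting pseudometrics.** For a pseudometric $d$ on $Y$, let $d^{\mathcal U}$ be the greatest model on $TY$ that is bounded by $d$ on $Y$. It exists by closure under suprema, and it is monotone in $d$.

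**Lemma 1.** *Let $\delta$ be a model on an algebra $B$, and let $h:(Y,d)\to(B,\delta)$ be nonexpansive. Its homomorphic extension satisfies $\delta(hs,ht)\le d^{\mathcal U}(s,t)$.*

*Proof.* The pullback of $\delta$ along $h$ is a model on $TY$ bounded by $d$ on $Y$. ∎

**Definition 2.** The theory $\mathcal U$ is *local* if, for every pseudometric space $(Y,d)$ and every $Z\subseteq Y$, the pseudometrics $(d|_Z)^{\mathcal U}$ and $d^{\mathcal U}$ agree on $TZ$.

Thus the distance between two terms depends only on the points occurring in them. The quantitative theories of semilattices and convex algebras [2], and of convex semilattices [10], are local. Their liftings are given by the Hausdorff, Kantorovich and Hausdorff–Kantorovich formulas, which involve only those points.

More generally, call $d\mapsto d^F$ a *lifting* of a set functor $F$ if it equips $FY$ with a pseudometric so that $F$ preserves nonexpansive maps and isometries. The Kantorovich and Wasserstein liftings of [3] are of this kind. Let $\Sigma_F$ have an $n$-ary symbol for each $\sigma\in F\{1,\dots,n\}$. A term $\sigma(y_1,\dots,y_n)$ then *represents* the element $F\vec y(\sigma)$ of $FY$.

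**Proposition 3.** *For every lifting of a finitary functor $F$, there is a local theory $\mathcal U_F$ over $\Sigma_F$ such that $d^{\mathcal U_F}(\sigma(\vec y),\tau(\vec z))$ is the $d^F$-distance between the represented elements.*

The proof is in Appendix A.

**Guarded probabilistic choice.** Our running example is the branching of ProbGKAT. Fix a finite nonempty set $\mathsf{At}$ of atoms. The operations are abort $0$, conditionals $x+_b y$ for $b\subseteq\mathsf{At}$, and probabilistic choices $x\oplus_p y$.

At each atom $\alpha$, a term $s\in TY$ denotes a distribution $[\![s]\!]_\alpha$ on $Y+\{0\}$. The operation $+_b$ selects its first argument exactly when $\alpha\in b$, and $\oplus_p$ mixes its arguments with weights $p$ and $1-p$. The theory $\mathsf{PG}$ consists of all equations $s\equiv_0t$ with $[\![s]\!]=[\![t]\!]$ (see [7] for explicit laws), together with

$$\begin{aligned}
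(\mathsf{If})\quad&\{x\equiv_\varepsilon y,\ x'\equiv_{\varepsilon'}y'\}\vdash x+_bx'\equiv_{\max(\varepsilon,\varepsilon')}y+_by',\\
(\mathsf{Kant})\quad&\{x\equiv_\varepsilon y,\ x'\equiv_{\varepsilon'}y'\}\vdash x\oplus_px'\equiv_{p\varepsilon+(1-p)\varepsilon'}y\oplus_py'.
\end{aligned}$$

Extend $d$ to $Y+\{0\}$ by placing $0$ at distance $1$ from every other point. Write $K_d(\mu,\nu)$ for the least expected distance under a coupling of $\mu$ and $\nu$.

**Lemma 4.** *We have $d^{\mathsf{PG}}(s,t)=\max_\alpha K_d([\![s]\!]_\alpha,[\![t]\!]_\alpha)$. In particular, $\mathsf{PG}$ is local.*

*Proof.* The right-hand side agrees with $d$ on $Y$, and is a model by convexity of $K_d$. It is therefore at most $d^{\mathsf{PG}}$.

Conversely, choose an optimal coupling at each atom. Together these give a term $r$, namely a case distinction over atoms of convex combinations, and tuples $\vec y,\vec z$ in $Y+\{0\}$ with $s\equiv_0r(\vec y)$ and $t\equiv_0r(\vec z)$. Finitely many applications of (Kant) and (If) bound the distance between $r(\vec y)$ and $r(\vec z)$ by the right-hand side. ∎

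## 3 Behavioural distance

Fix a theory $\mathcal U$, a finite nonempty set $A$ of actions, a set $V$ of outputs, and $\lambda\in\left]0,1\right]$.

**Process languages.** We use one definition for several kinds of syntax.

**Definition 5.** A *language* is a set $\mathsf{Exp}$ of expressions, each having exactly one of the following forms:

- an output $v\in V$;
- a branching $\sigma(e_1,\dots,e_n)$ with $\sigma\in\Sigma$;
- a prefix $a.e$ with $a\in A$;
- a *compound* expression $e$, which has a specified *unfolding* $u(e)\in\mathsf{Exp}$.

The set is closed under the first three constructors. Write $e\succ u(e)$ and $\sigma(e_1,\dots,e_n)\succ e_i$. We require that there is no infinite $\succ$-chain.

The *derivative* $\partial:\mathsf{Exp}\to T(V+A\times\mathsf{Exp})$ is defined by well-founded recursion:
$$\partial v=v,\qquad \partial(a.e)=(a,e),\qquad \partial\sigma(\vec e)=\sigma(\partial\vec e),\qquad \partial e=\partial u(e)\ \text{ for compound }e.$$
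We call $g$ a *successor* of $e$ if some $(a,g)$ occurs in $\partial e$. A language is *finite-state* if every expression belongs to a finite set closed under successors.

**Example 6.**

1. *Coalgebras.* Given $\gamma:X\to FX$, make each $x\in X$ a compound expression. Put $u(x)=\sigma(a.x_1,\dots,a.x_n)$, where $\sigma(\vec x)$ represents $\gamma(x)$ and $a$ is a fixed action.

2. *$\mu$-expressions* [6, 20]. The compounds are the terms $\mu v.e$ in which every free occurrence of $v$ in $e$ lies under a prefix. Put $u(\mu v.e)=e[\mu v.e/v]$.

3. *Star expressions* [6]. An output $1\in V$ denotes successful termination, and $a$ abbreviates $a.1$. The compounds are $e;g$ and loops $e^{(r)}$, where $r(x,y)$ is a $\Sigma$-term. Their unfoldings are
$$\begin{gathered}
u(1;g)=g,\qquad u(v;g)=v\ \ (v\ne1),\qquad u((a.e);g)=a.(e;g),\\
u(\sigma(\vec e);g)=\sigma(e_1;g,\dots,e_n;g),\qquad u(e;g)=u(e);g\ \ (e\text{ compound}),\\
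u(e^{(r)})=r(e;e^{(r)},\,1).
\end{gathered}$$
Loop bodies must be *productive*: every $\succ$-chain from the body is finite and avoids $1$. Over $\mathsf{PG}$, the choices $r=x+_by$ and $r=x\oplus_py$ give ProbGKAT with productive loops.

4. *Recursive procedures.* Fix finitely many definitions $P(\vec x)=t_P$, where each $t_P$ is a $\Sigma$-term whose leaves are prefixed expressions. The compounds are calls $P(\vec e)$, with $u(P(\vec e))=t_P[\vec e/\vec x]$.

**Lemma 7.** *Both $\mu$-expressions and star expressions form finite-state languages.*

The proof is in Appendix B. Recursive procedures need not be finite-state.

**Behavioural pseudometric.** Given a pseudometric $\delta$ on $\mathsf{Exp}$, define $G\delta$ on $V+A\times\mathsf{Exp}$ by
$$G\delta((a,e),(a,f))=\lambda\,\delta(e,f),$$
with all other distinct points at distance $1$. Put
$$\Phi\delta(e,f)=(G\delta)^{\mathcal U}(\partial e,\partial f).$$
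The map $\Phi$ is monotone. The *behavioural distance* $d$ is its least fixpoint. It is the eventual value of the increasing sequence
$$d_0=0,\qquad d_{\alpha+1}=\Phi d_\alpha,\qquad d_\beta=\sup_{\alpha<\beta}d_\alpha\ \text{ at limit ordinals}.$$
We use ordinals because $\Phi$ need not be continuous.

In Example 6(1) over $\mathcal U_F$, Proposition 3 gives $\Phi\delta(x,y)=(\lambda\delta|_X)^F(\gamma x,\gamma y)$. Hence $d|_X$ is the coalgebraic behavioural distance of [3], with discount $\lambda$. For deterministic automata and $\lambda<1$, it is the shortest-distinguishing-word distance of [1].

**Lemma 8.** *For every $\delta$, the pseudometric $\Phi\delta$ is a model of $\mathcal U$. Moreover,*
$$\Phi\delta(e,u(e))=0,\qquad \Phi\delta(a.e,a.f)\le\lambda\,\delta(e,f).$$

*Proof.* It is the pullback of a model along the $\Sigma$-homomorphism $\partial$. The two displayed claims follow from $\partial e=\partial u(e)$ and from $(G\delta)^{\mathcal U}\le G\delta$ on generators. ∎

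**Example 9.** Take $\mathsf{PG}$, $\lambda=1$ and $\emptyset\ne b\subsetneq\mathsf{At}$. The program from the introduction is $e_p=(a+_b(a\oplus_p0))^{(r)}$ with $r(x,y)=x$. With $g_p=1;e_p$, we have
$$\partial e_p=\partial g_p=(a,g_p)+_b((a,g_p)\oplus_p0).$$
Put $x=\delta(g_{1/2},g_{1/4})$. Atoms in $b$ contribute $x$. At the other atoms, a coupling that puts mass $c\le1/4$ on the two prefixes costs $3/4-c(2-x)$. Lemma 4 gives
$$\Phi\delta(e_{1/2},e_{1/4})=\Phi\delta(g_{1/2},g_{1/4})=\max\{x,(1+x)/4\}.\tag{1}$$
All approximants are therefore at most $1/3$ on these pairs, and every fixpoint is at least $1/3$. So $d(e_{1/2},e_{1/4})=1/3$.

## 4 Quantitative Axiomatisation

**Axiomatisation.** A judgement has the form $\Gamma\vdash e\equiv_\varepsilon f$, where $\Gamma$ is a finite set of quantitative equations between expressions. The calculus consists of (Coind) and the following rules, all of which leave $\Gamma$ unchanged.

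| Rule | Statement |
|---|---|
| (Assum) | every member of $\Gamma$ |
| (Refl), (Top) | $e\equiv_0e$ and $e\equiv_1f$ |
| (Symm) | from $e\equiv_\varepsilon f$ infer $f\equiv_\varepsilon e$ |
| (Triang) | from $e\equiv_\varepsilon g$ and $g\equiv_{\varepsilon'}f$ infer $e\equiv_{\min(1,\varepsilon+\varepsilon')}f$ |
| (Max) | from $e\equiv_\varepsilon f$ infer $e\equiv_{\varepsilon'}f$ for $\varepsilon'\ge\varepsilon$ |
| (Cont) | from $e\equiv_{\varepsilon'}f$ for all $\varepsilon'\in\left]\varepsilon,1\right]$ infer $e\equiv_\varepsilon f$ |
| (Cong) | from $e_i\equiv_0f_i$ for all $i$ infer $\sigma(\vec e)\equiv_0\sigma(\vec f)$ |
| ($\mathcal U$) | every instance of an inference of $\mathcal U$ |
| (Unfold) | $e\equiv_0u(e)$ for compound $e$ |
| ($\lambda$-Pref) | from $e\equiv_\varepsilon f$ infer $a.e\equiv_{\lambda\varepsilon}a.f$ |

By Lemma 8, a pseudometric $\Phi\delta$ with $\delta\le\Phi\delta$ validates all the rules in the table. This includes every fixpoint of $\Phi$ and every approximant $d_{\alpha+1}$.

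**Theorem 10 (Soundness).** *If $\vdash e\equiv_\varepsilon f$, then $d(e,f)\le\varepsilon$.*

*Proof.* We prove a stronger statement by induction on derivations: if $\Gamma\vdash e\equiv_\varepsilon f$, then for every ordinal $\alpha$ such that $d_{\alpha+1}$ satisfies $\Gamma$, we have $d_{\alpha+1}(e,f)\le\varepsilon$. Only (Coind) remains to be checked.

Suppose $d_{\alpha+1}$ satisfies $\Gamma$. Since the approximants increase, all earlier ones satisfy $\Gamma$ too. We show $d_\beta(e,f)\le\varepsilon$ by an inner induction on $\beta\le\alpha+1$. The zero and limit cases are immediate.

Suppose $\beta\le\alpha$ and $d_\beta(e,f)\le\varepsilon$. By Lemma 8, $d_{\beta+1}(a.e,a.f)\le\lambda\varepsilon$ for every $a$. Thus $d_{\beta+1}$ satisfies all assumptions in the premise of (Coind). The outer induction hypothesis gives $d_{\beta+1}(e,f)\le\varepsilon$.

Finally, take $\Gamma=\emptyset$ and $\alpha$ large enough that $d_{\alpha+1}=d$. ∎

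Let $\ulcorner-\urcorner:T(V+A\times\mathsf{Exp})\to\mathsf{Exp}$ be the homomorphism sending $v$ to $v$ and $(a,e)$ to $a.e$.

**Lemma 11 (Fundamental theorem).** *For every $\Gamma$ and $e$, the judgement $\Gamma\vdash e\equiv_0\ulcorner\partial e\urcorner$ has a finite derivation without (Coind).*

*Proof.* Use induction along $\succ$. Apply (Refl) to outputs and prefixes, (Cong) to branchings, and (Unfold) with (Triang) to compounds. ∎

**Example 12.** Continue Example 9 with $g=g_{1/2}$ and $h=g_{1/4}$. Under the assumption $a.g\equiv_{1/3}a.h$, the rules (Top) and (Kant) give
$$\begin{aligned}
a.g\oplus_{1/2}0&\equiv_0 a.g\oplus_{1/4}(a.g\oplus_{1/3}0)\\
&\equiv_{1/3}a.h\oplus_{1/4}(0\oplus_{1/3}0)\\
&\equiv_0a.h\oplus_{1/4}0.
\end{aligned}$$
By (If) and Lemma 11, $g\equiv_{1/3}h$. The rule (Coind) discharges the assumption. Lemma 11 then yields $\vdash e_{1/2}\equiv_{1/3}e_{1/4}$.

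## 5 Completeness

The proof has two steps. We first show that one application of $\Phi$ can be reproduced in the calculus. We then assume the true distances between all prefixed states and discharge these assumptions one pair at a time, as in [8].

**Provable distance.** Define
$$\delta_\Gamma(e,f)=\inf\{\varepsilon\mid\Gamma\vdash e\equiv_\varepsilon f\}.$$
By (Max) and (Cont), $\Gamma\vdash e\equiv_\varepsilon f$ holds exactly when $\delta_\Gamma(e,f)\le\varepsilon$. The rules in the table then make $\delta_\Gamma$ a pseudometric and a model of $\mathcal U$.

**Lemma 13.** *Let $\delta$ be a pseudometric on $\mathsf{Exp}$ and let $X\subseteq\mathsf{Exp}$. Suppose that*
$$\Gamma\vdash a.g\equiv_{\lambda\delta(g,h)}a.h\qquad\text{for all }a\in A\text{ and }g,h\in X.$$
*If $Z\subseteq V+A\times X$ contains all generators occurring in $\partial e$ and $\partial f$, then*
$$\delta_\Gamma(e,f)\le(G\delta|_Z)^{\mathcal U}(\partial e,\partial f).$$

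*Proof.* The assumption says that $\ulcorner-\urcorner:(Z,G\delta|_Z)\to(\mathsf{Exp},\delta_\Gamma)$ is nonexpansive. Apply Lemma 1, and then Lemma 11 to both $e$ and $f$. ∎

**Completeness result.**

**Theorem 14 (Completeness).** *Let $\mathcal U$ be local, let $\lambda\in\left]0,1\right]$, and let the language be finite-state. If $d(e,f)\le\varepsilon$, then $\vdash e\equiv_\varepsilon f$.*

*Proof.* Choose a finite set $X$ that contains $e$ and $f$ and is closed under successors. For $P\subseteq X\times X$, put
$$H(P)=\{a.g\equiv_{\lambda d(g,h)}a.h\mid a\in A,\ (g,h)\in P\}.$$
We prove the following by induction on the number of pairs outside $P$:
$$H(P)\vdash g\equiv_{d(g,h)}h\qquad\text{for all }g,h\in X.\tag{2}$$

We first show that $H(P)$ derives every member of $H(X\times X)$. For pairs in $P$, use (Assum). For a pair $(g,h)\notin P$, the induction hypothesis gives
$$H(P\cup\{(g,h)\})\vdash g\equiv_{d(g,h)}h.$$
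This is the premise of (Coind), so $H(P)\vdash g\equiv_{d(g,h)}h$. The rule ($\lambda$-Pref) gives the required equations between prefixes.

Now take any $g,h\in X$, and let $Z$ be the finite set of generators occurring in $\partial g$ and $\partial h$. Since $X$ is closed under successors, Lemma 13 applies with $\delta=d$. By locality,
$$\delta_{H(P)}(g,h)\le(Gd|_Z)^{\mathcal U}(\partial g,\partial h)=\Phi d(g,h)=d(g,h).$$
This proves (2). Take $P=\emptyset$ and apply (Max). ∎

Theorem 14 applies to $\mu$-expressions and star expressions over every local theory. By Proposition 3, it also applies to every finite coalgebra for every lifting of a finitary functor. This includes polynomial functors, weighted systems and Segala systems.

Every sound rule with assumption-free premises and conclusion is consequently admissible. In particular, uniqueness axioms for guarded systems of equations are unnecessary.

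**Finite proofs.** The rule (Cont) was used only to reproduce the lifting on the finite spaces $Z$. Suppose each bound $d^{\mathcal U}(s,t)$ on a finite space can be derived from the distances between generators without (Cont). We can then copy that derivation along $\ulcorner-\urcorner$ in Lemma 13. The whole derivation in Theorem 14 becomes finite.

**Corollary 15.** *For ProbGKAT with productive loops, the calculus is complete without (Cont), for every $\lambda\in\left]0,1\right]$. If $\lambda$ and all probabilities are rational, then $d(e,f)$ is rational and computable, and the exact bound has a finite derivation with rational indices.*

*Proof.* The proof of Lemma 4 supplies the finite derivations. By locality, the approximants on $X$ depend only on their values on $X$. Hence $d|_X$ is the least fixpoint of the map given by Lemma 4.

Each coordinate of this map is a maximum of minima of rational affine functions, one for each vertex of a polytope of couplings. Its least fixpoint is thus definable in linear real arithmetic with rational coefficients. It is rational and computable by quantifier elimination. Choosing optimal couplings at vertices keeps all indices rational. ∎

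**The calculus without coinduction.** We can describe exactly what the remaining rules prove.

**Theorem 16.** *For every theory and every language, $e\equiv_\varepsilon f$ is derivable without (Coind) if and only if $\nu(e,f)\le\varepsilon$, where $\nu$ is the greatest fixpoint of $\Phi$.*

*Proof.* Let $\delta$ be the provable distance without (Coind). Since $\nu$ validates all remaining rules, $\nu\le\delta$.

Lemma 13 also holds for this smaller calculus. Apply it with $X=\mathsf{Exp}$ and $Z=V+A\times\mathsf{Exp}$; its assumption holds by ($\lambda$-Pref). We obtain $\delta\le\Phi\delta$, so $\delta\le\nu$ by the Knaster–Tarski theorem. ∎

If $\lambda<1$ and the lifting is nonexpansive in the supremum norm, then $\Phi$ is a contraction and $\nu=d$. In this case (Coind) can be dropped, and completeness holds for every language, including recursive procedures. This is the general form of the argument in [1].

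Without discounting, no amount of reasoning about equivalence repairs that argument.

**Theorem 17.** *Take star expressions over $\mathsf{PG}$, with at least two atoms and $\lambda=1$. Remove (Coind), and add $e\equiv_0f$ as an axiom whenever $d(e,f)=0$. Then $e_{1/2}\equiv_\varepsilon e_{1/4}$ is derivable only for $\varepsilon=1$, although the distance is $1/3$.*

*Proof.* Let $\delta_0(e,f)$ be $0$ if $d(e,f)=0$, and $1$ otherwise. If $d(e,f)=0$, the optimal couplings for $\Phi d(e,f)$ are supported on pairs at $Gd$-distance zero. These pairs also have $G\delta_0$-distance zero. Hence $\Phi\delta_0\le\delta_0$.

Iterate $\Phi$ from $\delta_0$, taking pointwise infima at limits. The sequence decreases to a fixpoint $\delta\le\delta_0$. This fixpoint validates all the rules and all the added axioms.

We have $\delta_0(g_{1/2},g_{1/4})=1$. By (1), this value remains $1$ at successor stages, and hence also at limits. One more application of (1) gives $\delta(e_{1/2},e_{1/4})=1$. ∎

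Adding any sound rule whose premises and conclusion have index zero changes nothing, since its conclusions are already axioms. In particular, Salomaa's rule and the uniqueness axiom of [7] do not help.

**Beyond finitely many states.** Corollary 15 has no analogue for recursive procedures, even approximately. We use the following result [16]: no algorithm distinguishes rational probabilistic automata of value at least $2/3$ from those of value at most $1/3$. Here the value is the supremum of the acceptance probabilities of words. Encoding letters in binary preserves the value, so two letters suffice. Our reduction adapts the encoding used for recursive Markov decision processes in [17].

**Theorem 18.** *Take recursive procedures over $\mathsf{PG}$, with three atoms, rational probabilities and $\lambda=1$. There is no recursively enumerable set of true judgements that contains $e\equiv_{1/2}f$ whenever $d(e,f)\le1/3$.*

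*Proof.* Consider an automaton with states $1,\dots,n$, initial state $1$ and stochastic matrices $M_0,M_1$. Let $P_i(w)$ be the probability of accepting $w$ from state $i$. Name the atoms $0$, $1$ and $\#$, and define procedures with $n$ parameters:
$$\mathrm{Pop}_{c,i}(\vec x)=\bigoplus_jM_c(i,j)\cdot a.x_j,$$
$$\mathrm{Push}(\vec x)=\begin{cases}a.\mathrm{Push}(\mathrm{Pop}_{c,1}(\vec x),\dots,\mathrm{Pop}_{c,n}(\vec x))&\text{at atom }c\in\{0,1\},\\ a.x_1&\text{at atom }\#.\end{cases}$$

For the empty word $\epsilon$, let $t_i^\epsilon$ be the output $1$ if $i$ is accepting, and abort otherwise. Let every $z_i^\epsilon$ be abort. Put
$$t_i^{cw}=\mathrm{Pop}_{c,i}(\vec t^{\,w}),\qquad z_i^{cw}=\mathrm{Pop}_{c,i}(\vec z^{\,w}).$$

We claim that $d(t_i^w,z_l^w)\ge P_i(w)$ for all $i,l$, with equality when $i=l$. This is clear for $w=\epsilon$. In the inductive step, every coupling costs at least $\sum_jM_c(i,j)P_j(w)=P_i(cw)$. When $i=l$, the diagonal coupling attains this bound.

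Write $\delta[w]=\delta(\mathrm{Push}(\vec t^{\,w}),\mathrm{Push}(\vec z^{\,w}))$. Lemma 4 gives
$$(\Phi\delta)[w]=\max\{\delta[0w],\ \delta[1w],\ \delta(t_1^w,z_1^w)\}.$$
By induction on $\alpha$, every $d_\alpha[w]$ is at most the value of the automaton. Conversely, $d[\epsilon]\ge d[w]\ge P_1(w)$ for all $w$. Thus $d[\epsilon]$ equals the value.

Given an enumeration as in the statement, search in parallel for the judgement $\mathrm{Push}(\vec t^{\,\epsilon})\equiv_{1/2}\mathrm{Push}(\vec z^{\,\epsilon})$ and for a word with $P_1(w)>1/2$. This distinguishes the two classes of automata, a contradiction. ∎

## 6 Discussion

One rule suffices to turn any local theory of branching into a complete calculus for finite-state behavioural distance. This provides the axiomatisations for polynomial functors, parametrised process algebras and ProbGKAT proposed in [1]. Theorems 16 and 17 explain when the method suggested there succeeds and why it fails without discounting.

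The closest quantitative results are [1, 4, 5], together with the earlier work on weighted systems [19]. The theory of Markov processes in [21] introduces recursion by metric completion. The fixpoint logic of Mardare, Panangaden and Plotkin [11], metric coinduction [12], and the guarded recursion of Bacci and Møgelberg [13] rest on contraction. The soundness of (Coind) comes instead from induction over the approximants of a least fixpoint. Nonuniqueness of undiscounted fixpoints is well known from the algorithmic literature [14, 15].

The shape of our rule and the successive discharge of assumptions are due to Brandt and Henglein [8]. A related cyclic proof system for GKAT equivalence is given in [18]. The syntax and derivatives follow Schmid, Różowski, Silva and Rot [6].

Two questions remain open here. First, (Coind) discharges an assumption, so it is not an ordinary quantitative inference in the sense of [2]. We do not know whether ordinary inferences alone can give a comparably uniform axiomatisation of undiscounted distances. Second, our finite-state theorem does not cover linear-time distances whose determinisation is infinite, such as total variation on infinite traces.

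## A Preliminaries

*Proof of Proposition 3.* Identify $n$ with $\{1,\dots,n\}$. The theory $\mathcal U_F$ has two kinds of axioms. For $f:n\to k$ and $\sigma\in Fn$, it contains
$$\vdash\sigma(x_{f(1)},\dots,x_{f(n)})\equiv_0(Ff(\sigma))(x_1,\dots,x_k).$$
For every pseudometric $d$ on $n$ and all $\sigma,\tau\in Fn$, it contains
$$\{x_i\equiv_{d(i,j)}x_j\mid i,j\in n\}\vdash\sigma(\vec x)\equiv_{d^F(\sigma,\tau)}\tau(\vec x).$$

*Models.* On a metric space $B$, every nonexpansive map $\beta:FB\to B$ gives a model, by $\sigma(\vec b)=\beta(F\vec b(\sigma))$. The axioms hold because $F$ preserves nonexpansive maps.

Conversely, every model on a metric space arises in this way. The first axioms make $\beta$ well defined, since $F$ is finitary. Any two elements of $FB$ come from a finite subspace of $B$, where they have the same distance because $F$ preserves isometries. The second axioms therefore make $\beta$ nonexpansive.

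*Extension.* Give $[0,1]^I$ the supremum metric. If $i:P\to Q$ is an isometry and $h:P\to[0,1]^I$ is nonexpansive, then the McShane formula
$$h'(q)_k=\min\Big\{1,\ \inf_p\big(h(p)_k+d_Q(ip,q)\big)\Big\}$$
defines a nonexpansive map with $h'i=h$.

*Locality.* Let $Z\subseteq Y$. The inequality $d^{\mathcal U_F}\le(d|_Z)^{\mathcal U_F}$ on $TZ$ follows from Lemma 1.

For the converse, let $B$ be the metric quotient of $(TZ,(d|_Z)^{\mathcal U_F})$, with structure map $\beta$. Embed $B$ isometrically in $C=[0,1]^B$ by $j(b)=d_B(b,-)$. Since $Fj$ is an isometry, $j\beta$ extends along it to a nonexpansive map $FC\to C$. This makes $C$ a model and $j$ an isometric homomorphism. Extend the map $Z\to B\to C$ nonexpansively to $Y$. Lemma 1 now gives $(d|_Z)^{\mathcal U_F}\le d^{\mathcal U_F}$ on $TZ$.

*Terms of depth one.* Rewrite both terms over a common tuple using the first axioms. The second axioms then bound their distance by $d^F$.

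For the opposite inequality, put $C=[0,1]^Y\times[0,1]^{FY}$ and use the isometries
$$j(y)=(d(y,-),0),\qquad k(t)=(0,d^F(t,-)).$$
Extend $k$ along $Fj$ to a nonexpansive map $FC\to C$. In the resulting model, under the assignment $j$, a term representing $t\in FY$ evaluates to $k(t)$. Lemma 1 gives the required bound. ∎

## B Behavioural distance

*Proof of Lemma 7.* We identify $\mu$-expressions up to renaming of bound variables. Count the constructors of an expression that do not lie under a prefix. This number decreases along $\succ$, because unfolding substitutes only under prefixes. Hence there is no infinite chain.

Define a finite set $C(e)$ by structural induction. It contains $e$, and in addition:

- the sets $C(e_i)$, if $e=\sigma(\vec e)$;
- the set $C(f)$, if $e=a.f$;
- all $g[e/v]$ with $g\in C(f)$, if $e=\mu v.f$.

This set is closed under $\succ$ and under removal of prefixes, because these operations commute with substitution. In the exceptional case $g=v$, the result is $e$ itself, whose unfolding is $f[e/v]\in C(e)$. Thus $C(e)$ is closed under successors.

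For star expressions, a $\succ$-chain from $e;g$ follows a chain from $e$ until it reaches an output or a prefix. It continues into $g$ only if that output is $1$; otherwise it stops after one more step. Hence $e;g$ has no infinite chain if neither $e$ nor $g$ has one, or if $e$ is productive. Structural induction now excludes infinite chains from every star expression. Unfolding creates no new loop bodies, so it stays within the language.

By induction along $\succ$, the term $\partial(e;g)$ is obtained from $\partial e$ by replacing $1$ with $\partial g$ and each $(a,h)$ with $(a,h;g)$. Write $R(e)$ for the closure of $\{e\}$ under successors. For a loop $\ell=e^{(r)}$, it follows that
$$R(e;g)\subseteq\{h;g\mid h\in R(e)\}\cup R(g),\qquad R(\ell)\subseteq\{\ell\}\cup\{h;\ell\mid h\in R(e)\}.$$
The second inclusion uses productivity of $e$. The cases of outputs, prefixes and branchings are immediate, so $R(e)$ is finite by structural induction. ∎
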